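\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.7cm,right=2.7cm,top=2.55cm,bottom=2.55cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Conf}{{\rm Conf}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\eps}{\varepsilon}

\title[Field equations on domains with homology at infinity]{Positive solutions of quasi-linear field equations\\ on domains with homology at infinity}
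\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the subcritical $p$-Laplace field equation has a positive solution of finite energy in every exterior domain, and in every domain that coincides outside a ball with a cone over a non-acyclic Lipschitz domain of the sphere. The first statement extends the theorem of Bahri and Lions to all $1<p<N$. The second appears to be new also for $p=2$. Both follow from a criterion involving the homology of the domain at infinity.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Omega$ be an unbounded domain of $\R^N$, let $N>p>1$ and $p<\sigma<p^*:=Np/(N-p)$. We look for conditions on the shape of $\Omega$ under which the problem
\begin{equation}\label{eq}
-\Delta_pu+V(x)u^{p-1}=Q(x)u^{\sigma-1}\quad\text{in $\Omega$},\qquad u>0,\qquad u\in W^{1,p}_0(\Omega),
\end{equation}
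has a weak solution. Throughout the paper $V$ and $Q$ are bounded and measurable, with
\begin{equation}\label{coeff}
\inf_\Omega V>0,\qquad \inf_\Omega Q>0,\qquad \lim_{|x|\to\infty}V(x)=\lim_{|x|\to\infty}Q(x)=1.
\end{equation}
The model case is $V=Q=1$. Compactness is lost when solutions of the limit problem
\begin{equation}\label{eqlim}
-\Delta_pu+u^{p-1}=u^{\sigma-1}\quad\text{in $\R^N$},\qquad u>0,\qquad u\in W^{1,p}(\R^N),
\end{equation}
move off to infinity. For this reason, in the model case, an exterior domain with a smooth nonempty obstacle carries no least energy solution, and one has to work at higher levels.

For $p=2$ the question has a long history. Esteban and Lions \cite{EL} proved nonexistence in half-spaces and, more generally, in smooth epigraphs. Benci and Cerami \cite{BenCer} described the Palais-Smale sequences in exterior domains and obtained a solution when the obstacle is small. Bahri and Lions \cite{BL} removed the smallness assumption, and allowed a variable coefficient whose unfavourable part decays exponentially; see also \cite{BLi}. When the boundary is unbounded, existence is known for special classes of domains, such as periodic ones whose complement lies in a cylinder \cite{CMP,Molle}.

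For $p\ne2$ the compactness theory is available. Mercuri and Willem \cite{MW} treated the critical $p$-Laplacian. Mercuri and Squassina \cite{MS}, whose paper is the starting point of this one, proved a global compactness theorem on exterior domains for operators that contain a further term depending on $u$ and $Du$. They deduced compactness below an energy threshold, and the existence of minimizers under a strict inequality. The existence results above the ground level that we know of concern the whole space \cite{BadCit,CU}, or variants of the problem in domains with a small hole \cite{MSS,ZW}. We show here that the theorem of Bahri and Lions holds for every $p$, and that it is a special case of a topological principle for unbounded domains.

\vskip2pt
To state the result, we set for $r>0$
$$
\Omega_r:=\{x\in\Omega:\ |x|>r,\ \dist(x,\R^N\setminus\Omega)>r\},\qquad
\vartheta(r):=\sup_{x\in\Omega,\ |x|\ge r/2}\big[(V-1)^++(1-Q)^+\big].
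$$
We use singular homology with coefficients in a field $\K$, in a degree $d$ such that
\begin{equation}\label{field}
d\ge1,\qquad\text{and $d$ is odd unless $\K$ has characteristic $2$}.
\end{equation}
The reader may think of $\K=\Z_2$. A $d$-cycle $z$ in $\Omega_r$ is called \emph{essential} if it is not a boundary in $\Omega_r$ and if, for every $r'>r$, it is homologous in $\Omega_r$ to a cycle in $\Omega_{r'}$. Its \emph{size} $|z|$ is the least number of unit balls that cover its support. We consider two hypotheses.
\begin{itemize}
\item[(H1)] There is $\Lambda>0$ with the following property. For every $\rho>0$, and every $x\in\partial\Omega$ with $|x|$ large enough, $\Omega$ coincides in $B(x,\rho)$ with a rotated epigraph of a $\Lambda$-Lipschitz function.
\item[(H2)] For some $\K$ and $d$ as in \eqref{field}, there are $r_n\to\infty$ and essential $d$-cycles $z^n$ in $\Omega_{r_n}$ such that
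$$
\frac{\log|z^n|}{r_n}\to0,\qquad |z^n|\,\vartheta(r_n)\to0.
$$
\end{itemize}
Condition (H1) is void if $\partial\Omega$ is bounded, and the last condition in (H2) is void in the model case. No assumption is made on $\Omega$ in any bounded region.

\begin{theorem}\label{main}
Let $N>p>1$ and $p<\sigma<p^*$, and assume \eqref{coeff}, {\rm(H1)} and {\rm(H2)}. Then problem \eqref{eq} has a solution.
\end{theorem}

\noindent
The first consequence concerns arbitrary exterior domains.

\begin{corollary}\label{exterior}
Let $\R^N\setminus\Omega$ be bounded, possibly empty. If \eqref{coeff} holds and $\vartheta(r)=o(r^{1-N})$ as $r\to\infty$, then \eqref{eq} has a solution.
\end{corollary}

\noindent
In the second one, the boundary may be unbounded.

\begin{corollary}\label{cones}
Let $\omega\subset\Sph^{N-1}$ be a Lipschitz domain with $H_j(\omega;\Z)\ne0$ for some $j\ge1$, and let $\Omega$ coincide outside a ball with the cone $\{t\theta:t>0,\ \theta\in\omega\}$. If \eqref{coeff} holds and $\vartheta(r)=o(r^{1-N})$, then \eqref{eq} has a solution. If $H_d(\omega;\Z_2)\ne0$ with $d\ge1$, the condition $\vartheta(r)=o(r^{-d})$ is enough.
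\end{corollary}

\begin{remark}\rm
In $\R^3$, Corollary~\ref{cones} applies to every Lipschitz cross-section that is not a topological disc. Some condition of this kind is needed: by Proposition~\ref{epigraph}, the model problem has no solution in any Lipschitz epigraph. Only the topology at infinity enters. For instance, for $N\ge3$ the corollary applies to the star-shaped domain $B(0,1)\cup\{|x_N|<|x'|\}$. Theorem~\ref{main} also covers non-conical domains such as $\{|x_N|^a<|x'|\}$, with $a>0$, $N\ge3$ and $V=Q=1$.
\end{remark}

\begin{remark}\rm
Corollary~\ref{exterior} replaces the exponential decay required in \cite{BL} by a power, also for $p=2$. For slowly decaying potentials on $\R^N$ and $p=2$ there are results of a different nature, under smallness assumptions; see \cite{CPS}.
\end{remark}

\begin{remark}\rm
As in \cite{BL}, the proof relies on uniqueness for the limit problem, which holds for \eqref{eqlim} by Proposition~\ref{unique}. It therefore does not cover the additional term considered in \cite{MS}. We do not know whether the restriction on the size in (H2) can be dropped in the model case.
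\end{remark}

We argue by contradiction. If there is no solution then, after normalizing the energy, Palais-Smale sequences exist only at integer levels $k$, and they consist of $k$ distant ground states. From an essential cycle $z$ we build a cycle of $k$-bump functions that cannot be pushed below the level $k$. However, when $k>|z|$ two of the bumps must be close to each other, and the energy is below $k$.

The topological scheme is due to Bahri and Coron \cite{BC}, and it was adapted to exterior domains in \cite{BL}. We give a self-contained simplicial version of it. The sharp interaction estimates of those papers use the linearity of the Laplacian. We avoid them by adding the $p$-th powers of the bumps and using a classical convexity inequality \cite{BBL,DS}. The resulting estimates are explicit in $k$, so that $k$ can grow with the size of the cycle.

\section{Some preliminary facts}

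Functions in $W^{1,p}_0$ of an open set are extended by zero, and $\|\cdot\|_s$ is the norm of $L^s(\R^N)$. We put
$$
g(s):=s^{\sigma-1}-s^{p-1},\qquad G(s):=\frac{s^\sigma}{\sigma}-\frac{s^p}{p},\qquad s\ge0.
$$
Let $H\subset\R^N$ be open, and let $v\in W^{1,p}_0(H)$ be a nonnegative solution of $-\Delta_pv=g(v)$ in $H$. Since $\sigma<p^*$, $v$ is bounded and tends to zero at infinity \cite{Serrin}. If $H=\R^N$, then $v$ is $C^1$ with bounded gradient \cite{Tolk}, and either $v\equiv0$ or $v>0$ \cite{Vaz}. In this case, define $\kappa>0$ by $(p-1)\kappa^p=1/2$. Multiples of $e^{-\kappa|x|}$ are supersolutions of $-\Delta_pu+\frac12u^{p-1}=0$, while $v$ is a subsolution outside a large ball. By comparison,
\begin{equation}\label{decay}
v(x)\le Ce^{-\kappa|x|}.
\end{equation}
We shall use the remainder
$$
\mathcal R(\xi,\zeta):=\tfrac1p|\zeta|^p-\tfrac1p|\xi|^p-|\xi|^{p-2}\xi\cdot(\zeta-\xi)\ge0,\qquad \xi,\zeta\in\R^N.
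$$

\begin{lemma}\label{equi}
Let $H$ and $v$ be as above, and let $\tilde v\in W^{1,p}_0(H)$ be nonnegative and equimeasurable with $v$. Then, with $C$ independent of $\tilde v$,
$$
\int_{\R^N}\mathcal R(Dv,D\tilde v)+\frac1p\big(\|Dv\|_p^p-\|D\tilde v\|_p^p\big)\le C\|\tilde v-v\|_p^{\min\{2,p\}}.
$$
\end{lemma}
\begin{proof}
Test the equation with $\tilde v-v$ and use $\int G(\tilde v)=\int G(v)$. The left-hand side then equals
$$
\int_{\R^N}G(\tilde v)-G(v)-g(v)(\tilde v-v).
$$
Since both functions are bounded by $\|v\|_\infty$, this is at most $C\int(v+\tilde v)^{p-2}|\tilde v-v|^2$. For $p\ge2$ we conclude by H\"older's inequality, and for $p<2$ by $v+\tilde v\ge|\tilde v-v|$.
\end{proof}

\noindent
The next statement is a version of the theorem of Esteban and Lions \cite{EL} that needs no boundary regularity of the solution.

\begin{proposition}\label{epigraph}
Let $H=\{x_N>\psi(x')\}$ with $\psi$ Lipschitz, and let $v\in W^{1,p}_0(H)$ be a nonnegative solution of $-\Delta_pv=g(v)$ in $H$. Then $v\equiv0$.
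\end{proposition}
\begin{proof}
For $t>0$ the function $\tilde v:=v(\cdot-te_N)$ belongs to $W^{1,p}_0(H)$ and vanishes in the strip $T_t:=\{\psi<x_N<\psi+t\}$. Moreover $\|\tilde v-v\|_p\le t\|Dv\|_p$. Since $\mathcal R(\xi,0)=(1-1/p)|\xi|^p$, Lemma~\ref{equi} gives
$$
\int_{T_t}|Dv|^p=o(t)\qquad\text{as $t\to0$}.
$$
Given $\varphi\in C_c^\infty(\R^N)$, test the equation with $\chi_t\varphi$, where $\chi_t:=\min\{1,(x_N-\psi)^+/t\}$. The term containing $D\chi_t$ is bounded by
$$
\frac Ct\Big(\int_{T_t}|Dv|^p\Big)^{1-1/p}|T_t\cap{\rm supp}\,\varphi|^{1/p}=o(1).
$$
Hence $v$ solves the equation in all of $\R^N$. As it vanishes on an open set, $v\equiv0$.
\end{proof}

\noindent
Problem \eqref{eqlim} has a radial solution $w$, obtained by minimization \cite{Lions}. Serrin and Tang \cite{ST} proved that, for $N>p>1$, there is at most one positive radial solution tending to zero at infinity; the case $p=2$ is due to Kwong \cite{Kwong}. Radial symmetry has been studied by moving planes in \cite{DPR,SZ}. To cover all values of $p$, we deduce it from Brock's continuous Steiner symmetrization $u\mapsto u^t$, $t\ge0$, taken with respect to a hyperplane through the origin. For nonnegative $u\in W^{1,p}(\R^N)$ we use the following facts from \cite{Brock}, the last one being Theorems 6.1 and 6.2 there.
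\begin{itemize}
\item[(B1)] $u^t$ is equimeasurable with $u$, and $\|Du^t\|_p\le\|Du\|_p$. Moreover $(\varphi\circ u)^t=\varphi\circ u^t$ if $\varphi$ is continuous and nondecreasing with $\varphi(0)=0$.
\item[(B2)] If $u$ vanishes outside $B(0,\rho)$, then $\|u^t-u\|_p\le t\rho\|Du\|_p$.
\item[(B3)] Let $u$ be Lipschitz, compactly supported and $C^1$ in $\{u>0\}$. Suppose that, for every hyperplane, $\|Du\|_p^p-\|Du^t\|_p^p=o(t)$. Then $\{u>0,\ Du\ne0\}$ is a disjoint union of annuli $\{a<|x-x_0|<b\}$, $a\ge0$. In each of them $u$ is a strictly decreasing function of $|x-x_0|$, and in the inner ball $u$ is not smaller than its value on the inner sphere.
\end{itemize}

\begin{proposition}\label{unique}
The function $w$ is radially decreasing, and every solution of \eqref{eqlim} is a translate of $w$.
\end{proposition}
\begin{proof}
Let $v$ be a solution. Write $v=\sum_{j\ge0}v_j$, where $v_0:=(v-1)^+$ and
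$$
v_j:=\min\{v,2^{1-j}\}-\min\{v,2^{-j}\},\qquad j\ge1.
$$
By \eqref{decay}, $v_j$ vanishes outside $B(0,C(j+1))$, and testing the equation with $v_j$ gives $\|Dv_j\|_p^p\le C2^{-j}$. Thus (B1) and (B2) yield $\|v^t-v\|_p\le Ct$. By Lemma~\ref{equi}, $\|Dv\|_p^p-\|Dv^t\|_p^p=o(t)$. The same is true for $(v-\eps)^+$, for every $\eps>0$, because (B1) applies to $\min\{v,\eps\}$.

We apply (B3) and let $\eps\to0$. Every component of $\{Dv\ne0\}$ is then an annulus as described there, now with $b\le\infty$. In such an annulus, with $s=|x-x_0|$,
$$
\big(s^{N-1}|v'|^{p-1}\big)'=s^{N-1}g(v),\qquad v'(a)=0.
$$
Hence $g(v)>0$ somewhere in the annulus, and therefore $v(a)>1$. Since $v$ is Lipschitz, an annulus that meets $\{v<1/2\}$ contains a ball of fixed radius lying in the bounded set $\{v\ge1/2\}$. So there are only finitely many such annuli. Their closures cover $\{v<1/2\}$, because no constant in $(0,1/2)$ solves the equation. It follows that one of them has the form $\{|x-x_0|>a\}$.

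Suppose that $a>0$. In $B(x_0,a)$ we have $v\ge v(a)>1$, hence $-\Delta_pv>0$. By Hopf's lemma \cite{Vaz}, $Dv\ne0$ on the boundary of this ball, a contradiction. Thus $v$ is radial and decreasing about $x_0$, and \cite{ST} applies.
\end{proof}

\noindent
We now fix the variational setting. Put
$$
S:=\int_{\R^N}w^\sigma=\int_{\R^N}|Dw|^p+w^p,\qquad \|u\|^p:=\int_\Omega|Du|^p+V|u|^p.
$$
On the open cone $\{u\in W^{1,p}_0(\Omega):u^+\ne0\}$ we consider the $C^1$ functional
$$
J(u):=\frac1S\Big(\frac{\|u\|}{\|Q^{1/\sigma}u^+\|_\sigma}\Big)^{\frac{p\sigma}{\sigma-p}}.
$$
It is homogeneous of degree zero and bounded below by a positive constant. We set
$$
\Sigma:=\{u\in W^{1,p}_0(\Omega):\|u^+\|_\sigma=1\},\qquad W_k:=\{u\in\Sigma:J(u)<k+1\},\quad k\ge0.
$$
A critical point of $J$ is a multiple of a solution of \eqref{eq}. For $k$ points $y=\{y_1,\dots,y_k\}$ of $\R^N$ we write
$$
U_y:=a_k\sum_{i=1}^kw(\cdot-y_i),\qquad a_k:=(kS)^{-1/\sigma}.
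$$
The following global compactness statement is of the type proved in \cite{BenCer,MS}.

\begin{proposition}\label{compact}
Assume {\rm(H1)}, and suppose that \eqref{eq} has no solution. Let $(u_n)\subset\Sigma$ satisfy $J(u_n)\to c$ and $J'(u_n)\to0$. Then $c$ is a positive integer $k$. Moreover, along a subsequence, there are $y^n=\{y^n_1,\dots,y^n_k\}\subset\Omega$ such that
$$
\|u_n^+-U_{y^n}\|_\sigma\to0,\qquad |y_i^n|\to\infty,\qquad \dist(y^n_i,\R^N\setminus\Omega)\to\infty,\qquad |y_i^n-y_j^n|\to\infty\quad(i\ne j).
$$
\end{proposition}
\begin{proof}
Let $v_n$ be the positive multiple of $u_n$ with $\|v_n\|^p=\int Q(v_n^+)^\sigma$. This common value is $SJ(u_n)$, and
\begin{equation}\label{ps}
-\Delta_pv_n+V|v_n|^{p-2}v_n-Q(v_n^+)^{\sigma-1}\to0\qquad\text{in $(W^{1,p}_0(\Omega))^*$}.
\end{equation}
Testing with $v_n^-$ gives $\|v_n^-\|\to0$.

Suppose that $v_n(\cdot+y_n)\rightharpoonup v\ne0$ in $W^{1,p}(\R^N)$, for some points $y_n$. Then $v\ge0$. Let $B$ be a ball contained in $\Omega-y_n$ for large $n$. Testing the translated equation with $\varphi\,(v_n(\cdot+y_n)-v)$, for $0\le\varphi\in C_c^\infty(B)$, and using monotonicity, we see that the gradients converge in $L^p_{\rm loc}(B)$. So we can pass to the limit in \eqref{ps} on $B$. Up to a subsequence, there are three cases.

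If $(y_n)$ is bounded, a translate of $v$ is a nonnegative nonzero solution in $\Omega$. It is positive by Harnack's inequality, which is excluded.

If $|y_n|\to\infty$ and $\dist(y_n,\partial\Omega)$ is bounded, we may assume that $y_n\in\partial\Omega$. By (H1) and the Arzel\`a-Ascoli theorem, the sets $\Omega-y_n$ converge, along a subsequence, to a rotated Lipschitz epigraph $H$. The function $v$ vanishes a.e.\ outside $H$, so it belongs to $W^{1,p}_0(H)$, and it solves $-\Delta_pv=g(v)$ in $H$. This contradicts Proposition~\ref{epigraph}.

Hence $|y_n|\to\infty$ and $\dist(y_n,\partial\Omega)\to\infty$, with $y_n\in\Omega$ because $v\ne0$. Then $v$ solves \eqref{eqlim}. By Proposition~\ref{unique}, after a fixed shift of $y_n$, we have $v=w$.

Now suppose that we have found $j\ge0$ mutually diverging sequences $(y_i^n)$ of this kind. If $\varrho_n:=v_n-\sum_{i\le j}w(\cdot-y_i^n)$ does not tend to zero in $L^\sigma$, then by \cite[Lemma I.1]{Lions} some translates $\varrho_n(\cdot+y_n)$ have a nonzero weak limit, along a subsequence. Necessarily $|y_n-y_i^n|\to\infty$ for all $i\le j$. Thus $v_n(\cdot+y_n)$ has the same limit, and we have found a further sequence. By Fatou's lemma $jS\le\liminf\int Q(v_n^+)^\sigma=cS$, so the process stops at some $j=k$. At that point $\varrho_n\to0$ in $L^\sigma$, and therefore $cS=kS$ and $\|v_n^+\|_\sigma^\sigma\to kS$. The assertion follows.
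\end{proof}

\section{Proof of the result}

In this section and the next one we assume the hypotheses of Theorem~\ref{main} and suppose, by contradiction, that \eqref{eq} has no solution.

\subsection{Positions of the bumps and a deformation}
For $k\ge1$ and $R,\delta>0$, let $\cU_k(R,\delta)$ be the open set of all $u\in\Sigma$ such that
\begin{equation}\label{nbhd}
\|u^+-U_y\|_\sigma<\delta\quad\text{for some $y_1,\dots,y_k\in\Omega_R$ with $|y_i-y_j|>R$ for $i\ne j$}.
\end{equation}
We denote by $\Conf_k(\Omega_r)$ the space of subsets of $\Omega_r$ with exactly $k$ points. The following construction is a variant of the barycentre map of \cite{CP}.

\begin{lemma}\label{position}
Given $k\ge1$ and $r>0$, there are $\rho,\delta>0$, $R>r+4\rho$ and a continuous map
$$
\beta:\cU_k(R,2\delta)\to\Conf_k(\Omega_r)
$$
with the following property. If $u$ and $y$ satisfy \eqref{nbhd} with $2\delta$ in place of $\delta$, then $\beta(u)$ has exactly one point in each ball $B(y_i,\rho)$.
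\end{lemma}
\begin{proof}
Put $\hat u(x):=\int_{B(x,1)}u^+$ and $b:=a_k\hat w(0)$. Choose $\rho$ such that $a_k\hat w<b/(4k)$ outside $B(0,\rho)$. Choose $\delta$ such that $\|u^+-U_y\|_\sigma<2\delta$ implies $\|\hat u-\hat U_y\|_\infty<b/4$, and take any $R>r+4\rho$.

For $u$ and $y$ as in the statement, the function $(\hat u-b/2)^+$ is positive at each $y_i$ and vanishes outside the balls $B(y_i,\rho)$. These balls lie in $\Omega_r$, at mutual distances greater than $2\rho$. Hence they split the set $\{\hat u>b/2\}$ into $k$ parts in a way that does not depend on $y$. We let $\beta(u)$ consist of the centres of mass of $(\hat u-b/2)^+$ on these parts. The map $\beta$ is continuous because the same $y$ serves for all functions near $u$.
\end{proof}

\noindent
Since $J'$ does not vanish, for any $c_0>0$ there is a locally Lipschitz field $Y:\Sigma\to W^{1,p}_0(\Omega)$ with $\|Y\|\le c_0$ and $J'(u)Y(u)\ge\frac{c_0}2\|J'(u)\|$; see \cite{Willem}. Extend $Y$ by homogeneity of degree one, solve $\dot u=-Y(u)$, and divide the solution by $\|u^+\|_\sigma$. This defines a global semiflow $\eta_t$ on $\Sigma$. If $c_0$ is small, the Sobolev inequality gives
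\begin{equation}\label{flow}
\|(\eta_tu)^+-(\eta_su)^+\|_\sigma\le|t-s|,\qquad \frac{d}{dt}J(\eta_tu)\le-\frac{c_0}{2}\|J'(\eta_tu)\|.
\end{equation}
By Proposition~\ref{compact}, $\|J'\|$ is bounded away from zero wherever $J$ ranges in a compact interval that contains no positive integer. Together with \eqref{flow}, this shows in particular that
\begin{equation}\label{empty}
W_0=\emptyset.
\end{equation}

\begin{lemma}\label{deform}
Given $k\ge1$ and $R,\delta>0$, there is $\eps\in(0,1)$ with the following property. Let $\zeta$ be a cycle supported in
$$
\mathcal O:=\{J<k+\eps\}\cap\big(W_{k-1}\cup\cU_k(R,\delta)\big).
$$
If $[\zeta]=0$ in $H_*(W_k,W_{k-1})$, then $[\zeta]=0$ in $H_*(W_{k-1}\cup\cU_k(R,2\delta),W_{k-1})$.
\end{lemma}
\begin{proof}
By Proposition~\ref{compact}, there is $\eps_1\in(0,1)$ such that $\|J'\|\ge\eps_1$ on the set
$$
\{k\le J\le k+\eps_1\}\setminus\cU_k(R,\delta).
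$$
Take $0<\eps<\min\{\eps_1,c_0\eps_1\delta/2\}$. By \eqref{flow}, a trajectory in $\{J<k+\eps\}$ cannot remain in this set during a time interval of length $\delta$. Consequently, if $J(u)<k+\eps$, $t\ge\delta$ and $J(\eta_tu)\ge k$, the trajectory visits $\cU_k(R,\delta)$ at some time in $[t-\delta,t]$. It follows that $\eta_tu\in\cU_k(R,2\delta)$.

Put $Z:=W_{k-1}\cup\cU_k(R,2\delta)$. We have shown that $\eta_t$ maps $\{J<k+\eps\}$ into $Z$ for $t\ge\delta$. By the first inequality in \eqref{flow}, it maps $\mathcal O$ into $Z$ for all $t\ge0$.

Now let $\zeta=\partial\Gamma+\Gamma'$, where $\Gamma$ is a chain in $W_k$ and $\Gamma'$ is a chain in $W_{k-1}$. On the compact support of $\Gamma$ we have $\max J<k+1$. So this support is carried into $\{J<k+\eps\}$ in finite time, and $\eta_T\Gamma$ is a chain in $Z$ for large $T$. Since $\eta_T\Gamma'$ lies in $W_{k-1}$, and $\zeta$ is homologous to $\eta_T\zeta$ in $Z$, the assertion follows.
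\end{proof}

\subsection{Superposition of bumps}
Put $q:=\sigma/p>1$. For $x\in\Omega\setminus\{0\}$ we write $w(\rho)$ for the value of $w$ at radius $\rho$, and define
$$
w_x:=\big(w(\cdot-x)-w(\rho_x)\big)^+,\qquad \rho_x:=\tfrac12\min\{|x|,\dist(x,\R^N\setminus\Omega)\}.
$$
This is a Lipschitz function with compact support in $\Omega$. If $x\in\Omega_s$, its support lies outside $B(0,s/2)$. By \eqref{decay} and the boundedness of $Dw$, for $x\in\Omega_s$ and $x'\in\R^N$ we have
\begin{equation}\label{single}
\|w_x\|^p\le(1+\vartheta(s))S,\qquad \|w_x^p-w^p(\cdot-x')\|_q\le C\big(e^{-\kappa s/2}+|x-x'|\big).
\end{equation}
For a finitely supported probability measure $\nu=\sum\nu_x\delta_x$ on $\Omega\setminus\{0\}$, set
$$
f_\nu:=\Big(\sum_x\nu_xw_x^p\Big)^{1/p},\qquad \Phi(\nu):=\frac{f_\nu}{\|f_\nu\|_\sigma}\in\Sigma.
$$
H\"older's inequality gives the convexity inequality
\begin{equation}\label{convex}
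|Df_\nu|^p\le\sum_x\nu_x|Dw_x|^p\qquad\text{a.e.}
\end{equation}
The map $\Phi$ is continuous on the simplex of probability measures carried by a given finite set. Indeed, if $\nu^n\to\nu$, then $Df_{\nu^n}\to Df_\nu$ a.e.\ on $\{f_\nu>0\}$ by the chain rule. On $\{f_\nu=0\}$ the same is true by \eqref{convex}, and the convergence is dominated.

Let $K$ be a finite linear simplicial complex in $\Omega\setminus\{0\}$, with vertex set $P$. We regard the probability measures on $P$ as the full simplex with vertices $P$. We let $\cB_k(K)$ be the subcomplex of the measures that are carried by the vertices of at most $k$ simplices of $K$. A point $x$ of $K$ is identified, by its barycentric coordinates, with a measure $\langle x\rangle$. Thus $\cB_1(K)=K$, and every $\nu\in\cB_k(K)$ can be written as
$$
\nu=\sum_{i=1}^kt_i\langle x_i\rangle,\qquad x_i\in K,\quad t_i\ge0,\quad \sum_{i=1}^k t_i=1.
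$$
We call $(t,x)$ a \emph{representation} of $\nu$. We shall compare $J(\Phi(\nu))$ with the quantity
$$
J_0(t,x):=\Big(\frac1S\int_{\R^N}\Big(\sum_{i=1}^kt_iw^p(\cdot-x_i)\Big)^q\Big)^{-\frac1{q-1}}.
$$

\begin{lemma}\label{model}
We have $J_0(t,x)\le(\sum_it_i^q)^{-1/(q-1)}\le k$. Moreover, for every $\ell>0$ there is $\gamma(\ell)\in(0,1]$, independent of $k$, such that
$$
J_0(t,x)\le k-\gamma(\ell)\qquad\text{if $|x_i-x_j|\le\ell$ for some $i\ne j$}.
$$
\end{lemma}
\begin{proof}
The first inequality follows from the superadditivity of $s\mapsto s^q$, and the second from H\"older's inequality. For $k=2$, the first is strict if $t_1t_2>0$, and the second is strict if $t_1\ne t_2$. By translation invariance and compactness, the maximum $\lambda$ of $J_0$ for $k=2$ and $|x_1-x_2|\le\ell$ belongs to $[1,2)$.

For general $k$, if $|x_1-x_2|\le\ell$, superadditivity and H\"older's inequality give
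$$
J_0(t,x)^{1-q}\ge\lambda^{1-q}(t_1+t_2)^q+\sum_{i\ge3}t_i^q\ge(\lambda+k-2)^{1-q}.
$$
So we may take $\gamma(\ell)=2-\lambda$.
\end{proof}

\begin{lemma}\label{test}
Let $K\subset\Omega_s$ have simplices of diameter at most $h\le1$, and put
$$
E:=\vartheta(s)+k\big(e^{-\kappa s/2}+h\big).
$$
{\rm(a)} There are $E_0,C_1>0$, depending only on $N,p,\sigma$, such that if $E\le E_0$, then
$$
J(\Phi(\nu))\le(1+C_1E)\,J_0(t,x)
$$
for every $\nu\in\cB_k(K)$ and every representation $(t,x)$ of $\nu$.

\noindent
{\rm(b)} Given $k,R,\delta,\eps$, there is $E_1>0$ such that the following holds if $E\le E_1$. We have $K\subset\Omega_R$, and $J\circ\Phi<k+\eps$ on $\cB_k(K)$. If $J(\Phi(\nu))\ge k$, then every representation of $\nu$ satisfies
$$
t_i>0,\qquad |x_i-x_j|>R+5\quad(i\ne j),\qquad \|\Phi(\nu)-U_x\|_\sigma<\delta.
$$
\end{lemma}
\begin{proof}
Let $\varrho:=\sum_it_iw^p(\cdot-x_i)$. By \eqref{single} and \eqref{convex},
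\begin{equation}\label{approx}
\|f_\nu\|^p\le(1+\vartheta(s))S,\qquad \|f_\nu^p-\varrho\|_q\le C\big(e^{-\kappa s/2}+h\big).
\end{equation}
By Lemma~\ref{model}, $\|\varrho\|_q\ge S^{1/q}k^{1/q-1}\ge S^{1/q}/k$. Since $Q\ge1-\vartheta(s)$ on the support of $f_\nu$, we obtain, for small $E$,
$$
\|Q^{1/\sigma}f_\nu\|_\sigma^p\ge(1-CE)\|\varrho\|_q .
$$
Therefore
$$
J(\Phi(\nu))\le\frac1S\Big(\frac{(1+E)S}{(1-CE)\|\varrho\|_q}\Big)^{\frac q{q-1}}=\Big(\frac{1+E}{1-CE}\Big)^{\frac q{q-1}}J_0(t,x),
$$
which proves (a).

The first two assertions of (b) follow from the definition of $E$ and from (a). For the last one, fix $k$ and consider any sequence of complexes, measures and representations with $E\to0$ and $J(\Phi(\nu))\ge k$. By (a), $J_0(t,x)\to k$. Lemma~\ref{model} and the strict convexity of $\sum t_i^q$ then give $t_i\to1/k$ and $|x_i-x_j|\to\infty$. By \eqref{approx} and the inequality $|a^{1/p}-b^{1/p}|\le|a-b|^{1/p}$, we get $f_\nu-\varrho^{1/p}\to0$ in $L^\sigma$. Since the bumps separate, $\varrho^{1/p}-k^{-1/p}\sum_iw(\cdot-x_i)\to0$ in $L^\sigma$. Normalizing, we conclude that $\|\Phi(\nu)-U_x\|_\sigma\to0$.
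\end{proof}

\subsection{Divided powers of a cycle}
Let $\K$ and $d$ satisfy \eqref{field}. The augmented chain complex of the full simplex on $P$ is the exterior algebra over $\K$ generated by $P$. An oriented simplex is the product of its vertices, and $\partial$ is the antiderivation that sends every vertex to $1$. By \eqref{field}, the $d$-simplices lie in the centre of this algebra. For a simplicial $d$-chain $z=\sum_\tau c_\tau\tau$ of $K$, put
$$
\exp z:=\prod_\tau(1+c_\tau\tau)=\sum_{k\ge0}z_k,\qquad
z_k:=\sum_{\{\tau_1,\dots,\tau_k\}}c_{\tau_1}\cdots c_{\tau_k}\,\tau_1\wedge\dots\wedge\tau_k.
$$
Thus $z_0=1$, $z_1=z$, and $z_k$ is a chain of $\cB_k(K)$ of dimension $k(d+1)-1$. Since $\tau\wedge\tau=0$, we have $\exp(z+z')=\exp z\wedge\exp z'$.

\begin{lemma}\label{powers}
If $z$ is a cycle, so is $z_k$. If the cycles $z$ and $z'$ are homologous in $K$, then $z_k$ and $z'_k$ are homologous in $\cB_k(K)$.
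\end{lemma}
\begin{proof}
Since $d\ge1$, we have $\partial\tau\wedge\tau=0$ for every $d$-simplex $\tau$. Hence $\partial\exp z=\partial z\wedge\exp z$, which gives the first assertion.

For the second one, it suffices to consider $z'=z+c\,\partial\pi$, where $\pi$ is a $(d+1)$-simplex of $K$. Any two $d$-faces of $\pi$ have a common vertex, so $\exp(c\,\partial\pi)=1+c\,\partial\pi$. Therefore
$$
z_k'-z_k=c\,\partial\pi\wedge z_{k-1}=\partial(c\,\pi\wedge z_{k-1}),
$$
and $\pi\wedge z_{k-1}$ is a chain of $\cB_k(K)$.
\end{proof}

\noindent
Let $\alpha$ be a singular $d$-cocycle of $\Omega_r$. A singular simplex in $\Conf_k(\Omega_r)$ consists of $k$ singular simplices in $\Omega_r$. Adding the values of $\alpha$ on them defines a $d$-cocycle $\alpha_k$ of $\Conf_k(\Omega_r)$, with $\alpha_1=\alpha$.

We use cap products in the following form; see \cite{Hatcher} for the standard facts. Suppose that a space $Z$ is the union of two open sets $Z_1$ and $Z_2$. By excision $H_*(Z,Z_1)\cong H_*(Z_2,Z_1\cap Z_2)$, so every class in $H^d(Z_2)$ acts on $H_*(Z,Z_1)$ by cap product. This action is natural with respect to maps of triples $(Z;Z_1,Z_2)$.

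Assume now that $K\subset\Omega_r$ has simplices of diameter at most $1$. Let $\cG_k\subset\cB_k(K)$ be the open set of the measures whose support contains $k$ points at mutual distances greater than $3$. In any representation of $\nu\in\cG_k$, all the $t_i$ are positive, and the supports of the measures $\langle x_i\rangle$ are at mutual distances greater than $1$. Hence the representation is unique up to order, and it defines a continuous map
$$
X:\cG_k\to\Conf_k(\Omega_r),\qquad X(\nu):=\{x_1,\dots,x_k\}.
$$
The next lemma is the simplicial form of the key identity of \cite{BC}.

\begin{lemma}\label{cap}
Let $k\ge2$, and let $z$ be a simplicial $d$-cycle of $K$ with $\langle\alpha,z\rangle=1$. Let $\cA$ be an open subset of $\cB_k(K)$ with $\cA\cup\cG_k=\cB_k(K)$, and regard $[z_k]$ as a class in $H_*(\cB_k(K),\cA)$. Then
$$
\partial\big(X^*\alpha_k\cap[z_k]\big)=\pm[z_{k-1}]\qquad\text{in $H_*(\cA)$}.
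$$
\end{lemma}
\begin{proof}
Notice that $\cB_{k-1}(K)\subset\cA$. Let $\widetilde\cB:=K*\cB_{k-1}(K)$ be the abstract join, and let
$$
\Pi:\widetilde\cB\to\cB_k(K),\qquad \Pi(x,t,\mu):=t\langle x\rangle+(1-t)\mu,
$$
be the natural simplicial map. Put $\widetilde\cA:=\Pi^{-1}(\cA)$ and $\widetilde\cG:=\Pi^{-1}(\cG_k)$. A point of $\widetilde\cG$ is a measure $\nu\in\cG_k$ together with the choice of one point of $X(\nu)$. Hence $\Pi:\widetilde\cG\to\cG_k$ is a $k$-sheeted covering, and the chosen point defines a continuous map $Y_1:\widetilde\cG\to K$. Let ${\rm tr}$ send each singular simplex of $\cG_k$ to the sum of its $k$ lifts. By the definition of $\alpha_k$, for every singular chain $c$ of $\cG_k$,
\begin{equation}\label{proj}
X^*\alpha_k\cap c=\Pi_\#\big(Y_1^*\alpha\cap{\rm tr}\,c\big).
\end{equation}

We claim that ${\rm tr}[z_k]=[z*z_{k-1}]$ in $H_*(\widetilde\cB,\widetilde\cA)$. Consider a term $\tau_1\wedge\dots\wedge\tau_k$ of $z_k$ that meets $\cG_k$. The simplices $\tau_i$ are then at mutual distances greater than $1$. Exactly $k$ terms of $z*z_{k-1}$ lie over it, namely $\tau_i*\bigwedge_{j\ne i}\tau_j$ for $i=1,\dots,k$. Each of them is mapped onto it isomorphically, with the same coefficient and orientation, because the $\tau_j$ commute. The remaining terms of $z_k$ and of $z*z_{k-1}$ lie in $\cA$ and in $\widetilde\cA$, respectively. Subdivide barycentrically until every piece of $z_k$ lies in $\cG_k$ or in $\cA$, and discard the pieces in $\cA$ and those lying over them. The claim follows.

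Next consider the quotient map
$$
K\times([0,1],\{0,1\})\times\cB_{k-1}(K)\to(\widetilde\cB,\widetilde\cA).
$$
It sends $[z]\times[I]\times[z_{k-1}]$ to $\pm[z*z_{k-1}]$, where $[I]$ is the fundamental class of the interval. It also pulls $Y_1^*\alpha$ back to the restriction of $\alpha\times1\times1$. Let $b$ be a simplicial $0$-chain of $K$ that represents $\alpha\cap[z]$. The sum of its coefficients is $\langle\alpha,z\rangle=1$. Since
$$
(\alpha\times1\times1)\cap\big([z]\times[I]\times[z_{k-1}]\big)=\pm[b]\times[I]\times[z_{k-1}],
$$
naturality gives $Y_1^*\alpha\cap[z*z_{k-1}]=\pm[b*z_{k-1}]$. By \eqref{proj} we obtain
$$
X^*\alpha_k\cap[z_k]=\pm[b\wedge z_{k-1}].
$$
Finally $\partial(b\wedge z_{k-1})=z_{k-1}$, because $\partial b=1$ and $\partial z_{k-1}=0$.
\end{proof}

\section{Proof of Theorem~\ref{main} completed}

We first fix the parameters. Put $\gamma:=\gamma(4)$, as in Lemma~\ref{model}. By (H2), there are $r>0$ and an essential $d$-cycle $z$ in $\Omega_r$ such that, with $k_0:=|z|+1$,
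\begin{equation}\label{choice}
E_*:=\vartheta(r)+2k_0e^{-\kappa r/2}\le E_0,\qquad C_1k_0E_*<\gamma.
\end{equation}
Since $\K$ is a field, there is a cocycle $\alpha$ of $\Omega_r$ with $\langle\alpha,z\rangle=1$.

For each $k\le k_0$, take $\rho,\delta,R,\beta$ from Lemma~\ref{position}, then $\eps$ from Lemma~\ref{deform}, and then $E_1$ from Lemma~\ref{test}(b). All of these depend on $k$. Choose $r'>r$ and $h_0>0$ such that
\begin{equation}\label{choice2}
\vartheta(r')+k\big(e^{-\kappa r'/2}+h_0\big)\le E_1\qquad\text{for every $k\le k_0$}.
\end{equation}
As $z$ is essential, there are a cycle $z'$ in $\Omega_{r'}$ and a chain $\Gamma$ in $\Omega_r$ with $\partial\Gamma=z-z'$.

Triangulate $\R^N$ by simplices of diameter at most $h\le\min\{h_0,e^{-\kappa r/2}\}$. Let $K_0$, $K'$ and $K$ be the finite subcomplexes generated by the simplices that meet the support of $z$, of $z'$, and of one of $z,z',\Gamma$, respectively. If $h$ is small, then $K\subset\Omega_r$ and $K'\subset\Omega_{r'}$. We replace $z$ and $z'$ by homologous simplicial cycles of $K_0$ and $K'$, keeping the same names. They are homologous in $K$, and $\langle\alpha,z'\rangle=1$.

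\medskip
\noindent
\emph{Step 1. We have $\Phi_*[z'_{k_0}]=0$ in $H_*(W_{k_0},W_{k_0-1})$.}

By Lemma~\ref{test}(a), Lemma~\ref{model} and \eqref{choice}, on $\cB_{k_0}(K)$ we have
$$
J\circ\Phi\le k_0(1+C_1E_*)<k_0+1.
$$
By Lemma~\ref{powers}, it follows that $\Phi_*[z'_{k_0}]=\Phi_*[z_{k_0}]$ in $H_*(W_{k_0})$. On the other hand, $K_0$ is covered by $k_0-1$ balls of radius $2$. Among any $k_0$ points of $K_0$, two are therefore at distance at most $4$. Hence, on $\cB_{k_0}(K_0)$,
$$
J\circ\Phi\le(k_0-\gamma)(1+C_1E_*)<k_0.
$$
Thus $\Phi$ maps the support of $z_{k_0}$ into $W_{k_0-1}$, which proves the assertion.

\medskip
\noindent
\emph{Step 2. We have $\Phi_*[z'_k]\ne0$ in $H_*(W_k,W_{k-1})$ for $k=1,\dots,k_0$.}

Fix $k$, and work in $\cB:=\cB_k(K')$, with $\cG_k$ and $X$ defined relative to $K'$. Put $\cU:=\cU_k(R,2\delta)$, and consider the open subsets of $\cB$
\begin{align*}
\cA&:=\{\nu\in\cB:\Phi(\nu)\in W_{k-1}\},\\
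\cG'&:=\{\nu\in\cG_k:\ |x_i-x_j|>R\text{ for $i\ne j$},\ \|\Phi(\nu)-U_{X(\nu)}\|_\sigma<\delta\},
\end{align*}
where $X(\nu)=\{x_1,\dots,x_k\}$. By \eqref{choice2}, Lemma~\ref{test}(b) applies to $K'$. It gives
$$
\cB=\cA\cup\cG',\qquad \Phi(\cG')\subset\cU_k(R,\delta),\qquad J\circ\Phi<k+\eps\quad\text{on $\cB$}.
$$
Here we used that each $x_i$ with $t_i>0$ is within distance $1$ of the support of $\nu$, so that $|x_i-x_j|>5$ forces $\nu\in\cG_k$. In particular, $\Phi$ is a map of triples
$$
(\cB;\cA,\cG')\to(W_{k-1}\cup\cU;W_{k-1},\cU).
$$
For $\nu\in\cG'$, Lemma~\ref{position} shows that $\beta(\Phi(\nu))$ has one point in each of the disjoint balls $B(x_i,\rho)\subset\Omega_r$. Moving these points along segments to the $x_i$ gives a homotopy from $\beta\circ\Phi$ to $X$. Hence
\begin{equation}\label{same}
\Phi^*\beta^*\alpha_k=X^*\alpha_k\qquad\text{in $H^d(\cG')$}.
\end{equation}

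Suppose that $\Phi_*[z'_k]=0$ in $H_*(W_k,W_{k-1})$. By Lemma~\ref{deform},
\begin{equation}\label{zero}
\Phi_*[z'_k]=0\qquad\text{in $H_*(W_{k-1}\cup\cU,W_{k-1})$}.
\end{equation}
If $k=1$, then \eqref{empty} gives $\cA=\emptyset$ and $\cG'=K'$, and \eqref{zero} says that $\Phi_*[z']=0$ in $H_d(\cU)$. This is impossible, since by \eqref{same}
$$
\langle\beta^*\alpha,\Phi_*[z']\rangle=\langle\alpha,z'\rangle=1.
$$
If $k\ge2$, we take the cap product of \eqref{zero} with $\beta^*\alpha_k$ and apply the boundary operator. By naturality, \eqref{same} and Lemma~\ref{cap},
$$
0=\partial\big(\beta^*\alpha_k\cap\Phi_*[z'_k]\big)=\Phi_*\partial\big(X^*\alpha_k\cap[z'_k]\big)=\pm\Phi_*[z'_{k-1}]\qquad\text{in $H_*(W_{k-1})$}.
$$
Then $\Phi_*[z'_{k-1}]=0$ also in $H_*(W_{k-1},W_{k-2})$. The assertion follows by induction on $k$.

\medskip
\noindent
Steps 1 and 2 contradict each other. Therefore \eqref{eq} has a solution.
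\qed

\section{Proof of Corollaries~\ref{exterior} and~\ref{cones}}

Corollary~\ref{exterior} is the case $\omega=\Sph^{N-1}$ of Corollary~\ref{cones}, so we prove the latter. Let $\mathcal C$ be the cone over $\omega$, and let $\Omega$ coincide with $\mathcal C$ outside $B(0,R_0)$. By compactness, there is $\rho_1>0$ such that $\mathcal C$ is a rotated epigraph, with a uniform Lipschitz constant, in every ball of radius $\rho_1$ centred on $\partial\omega$. By scaling, the same is true in $B(x,\rho_1|x|)$ for every $x\in\partial\mathcal C\setminus\{0\}$. This gives (H1).

Next we choose $\K$ and $d$. The group $H_j(\omega;\Z)$ is finitely generated and nonzero. If it has a free summand or $2$-torsion, then $H_j(\omega;\Z_2)\ne0$, and we take $\K=\Z_2$ and $d=j$. Otherwise it has $\ell$-torsion for some odd prime $\ell$. By the universal coefficient theorem, both $H_j(\omega;\Z_\ell)$ and $H_{j+1}(\omega;\Z_\ell)$ are then nonzero. We take $\K=\Z_\ell$, and let $d$ be the odd one of $j$ and $j+1$. In every case \eqref{field} holds, $H_d(\omega;\K)\ne0$ and $d\le N-1$. For the last assertion of the corollary we use $\K=\Z_2$ and the given $d$.

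Let $z$ be a smooth singular $d$-cycle in $\omega$ that is not a boundary. Its support is compact in $\omega$. Hence there is $C>0$ such that the dilated cycle $tz$ lies in $\Omega_r$ whenever $r>R_0$ and $t\ge Cr$. Since $\Omega_r\subset\mathcal C$, radial projection onto $\omega$ shows that $tz$ is not a boundary in $\Omega_r$. Increasing $t$ deforms it, within $\Omega_r$, into any $\Omega_{r'}$. So $(Cr)z$ is an essential cycle in $\Omega_r$, and its size is $O(r^d)$. As $\vartheta(r)=o(r^{-d})$, condition (H2) holds, and Theorem~\ref{main} applies.
\qed

\end{document}
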